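# Loss-Tolerant Quantum Photonic Interconnect

Claude

*Autonomous unpublished manuscript*

**Entanglement between photonic chips is usually verified on the small fraction of photon pairs that survive the link, which requires a fair-sampling assumption. Previous Bell tests that avoid this assumption at arbitrarily high loss on both arms need a dimension that grows with the loss. Here, we give explicit Bell tests for an interconnect with a fixed number $d\ge4$ of paths and one detector per chip. They tolerate any loss once the noise is below a positive threshold, use finitely many settings, and require no subtraction of accidental counts. For $d\ge5$ and white-noise fraction $\varepsilon$, we prove that the critical two-photon transmission is $\varepsilon^{d-4}$, up to a power of $\ln(1/\varepsilon)$. The exponent is optimal: we construct a matching local model for all measurements. The results are theoretical.**

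Modular quantum computers and quantum networks depend on links that carry entanglement between separate devices [1]. Wang *et al.* [2] built such a link between two silicon chips by converting a path qubit to polarisation and back, and obtained a CHSH value of $2.638\pm0.039$. Their two photons lost about 18 dB and 36 dB, so this value was computed from coincidences alone, with accidentals subtracted. Later experiments achieved chip-to-chip teleportation [3], multidimensional networks [4], a qubit fidelity of 99.72% [5] and a reach of 80 km [6]. These results are also conditioned on detection.

A local model can imitate a Bell violation by choosing when its detectors click [7]. To certify an interconnect without trusting the chips, lost photons must therefore be counted. Known noise-free tests need an efficiency per arm of 2/3 for qubits [8], 0.618 for $d=4$ [9] and 0.326 for $d=32$ [10]. The threshold can be sent to zero by increasing the dimension without limit [11–13]. Routed tests tolerate a lossy long arm, but need highly efficient detection near the source [14].

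The closest work is that of de Gois, Santos and Vieira [15], extended in ref. [16]. They proved that no finite amount of classical communication simulates two entangled ququarts exactly. Their argument also implies that the noise-free efficiency threshold vanishes for $d\ge4$. However, it relies on exactly vanishing probabilities over a continuum of settings, and they left explicit noise-tolerant tests as an open problem.

Here, we construct such tests and determine how much loss they can tolerate. Consider the state

$$\rho_\varepsilon=(1-\varepsilon)|\Phi\rangle\langle\Phi|+\varepsilon\frac{\mathbb 1}{d^2},\qquad |\Phi\rangle=\frac1{\sqrt d}\sum_{k=1}^d|k\rangle|k\rangle, \tag{1}$$

whose photons are detected independently with overall efficiencies $\eta_A$ and $\eta_B$. The *critical transmission* $T_d(\varepsilon)$ is the supremum of $\eta_A\eta_B$ over all efficiency pairs for which a local model reproduces every measurement, including the no-click events. Above it, the link can be certified however the loss is divided between the arms. For all sufficiently small $\varepsilon$ we prove

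$$c\,\varepsilon^{d-4}\le T_d(\varepsilon)\le C\,\varepsilon^{d-4}\ln^{2d-4}(1/\varepsilon)\qquad(d\ge5), \tag{2}$$

$$T_4(\varepsilon)\le C\,\ln^{-1/2}(1/\varepsilon). \tag{3}$$

Throughout, $c$ and $C$ are positive constants that may change from line to line. They depend only on $d$ and, where it appears, on the tolerance $\kappa$ defined below.

The interconnect is the $d$-path version of that in ref. [2]. On chip-A, $d$ coherently pumped sources prepare $|\Phi\rangle$, as in ref. [17]. The idler reaches chip-B through $d$ mutually coherent fibre modes, as in ref. [4]. On each chip, $d-1$ Mach–Zehnder interferometers direct one chosen superposition of paths to a detector. A photon that leaves a demultiplexer by the wrong port counts as lost.

Put $n=d-2$, and let $Q=[0,1)^{2n}\subset\mathbb C^n$. The analysers project onto the directions

$$x=(z_0,1,z),\qquad y=(1,w_0,w), \tag{4}$$

where $(z_0,z)$ and $(w_0,w)$ lie in $\Omega=\{u\in\mathbb C:|u|\le2d\}\times Q$. The ideal coincidence probability vanishes quadratically with

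$$x\cdot y=z_0+w_0+z\cdot w,\qquad z\cdot w=\textstyle\sum_k z_kw_k .$$

Let $P_A(x)$, $P_B(y)$ and $P_{AB}(x,y)$ be the raw singles and coincidence probabilities. To obtain a violation we need only a deep interference minimum:

$$\Gamma\,(|x\cdot y|^2-\kappa\varepsilon)\le P_{AB}(x,y)\le\kappa\Gamma\,(|x\cdot y|^2+\varepsilon). \tag{5}$$

Here $\Gamma>0$ sets the coincidence rate and $\kappa\ge1$ is fixed. The state (1) satisfies this condition. The condition also allows setting errors of order $\sqrt\varepsilon$, and any background of order $\varepsilon\Gamma$ from dark counts or multiple pairs (Methods).

The tests use the integrated counts

$$F(u)=\int P_{AB}\big|_{z_0=u-w_0-z\cdot w}\,dz\,dw_0\,dw,\qquad N(r)=\int_{|u|\le r}F(u)\,du, \tag{6}$$

together with $S_A=\int_\Omega P_A$ and $S_B=\int_\Omega P_B$. Integrals use Lebesgue measure, and probabilities are set to zero outside $\Omega$. Thus $F$ is the fringe as a function of $u=x\cdot y$, and $N(r)$ counts the coincidences with $|x\cdot y|\le r$.

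We first treat four paths. For any $0<r_0<1$ and $\ell=\ln(1/r_0)$, every local model obeys

$$\frac1\ell\int_{r_0}^1\frac{F(r)+F(-r)-6F(0)}{r^2}\,\frac{dr}{r}\le\frac{120}{\ell^{1/4}}\sqrt{S_AS_B}. \tag{7}$$

The quantum value of the left side stays of order $\Gamma$ until $r_0$ approaches $\sqrt\varepsilon$, while the local bound falls as $r_0$ decreases.

With more paths, a stronger test is available. Let $L\ge1$ be an integer, $h=2^{-L}$ and $t\ge4nh$. There is a constant $K_d$, depending only on $d$, such that every local model obeys

$$N(t/2)\le K_d\,L\left[\frac{t^2}{h^2}\,N(4nh)+\frac{t^{2n+2}}{h^{n}}\sqrt{S_AS_B}\right]. \tag{8}$$

Like the Clauser–Horne inequality [18], both tests involve only singles and coincidences. They penalise coincidences that are ideally almost forbidden, as do the tests of refs. [13,19]. The proofs are in Appendices A–C. They make no assumption about the devices, and in particular do not assume (5).

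Substituting (5) shows that, for small $\varepsilon$, the relevant inequality is violated whenever

$$\frac{\Gamma^2}{S_AS_B}>C\,\theta_d(\varepsilon),\qquad
\theta_d(\varepsilon)=\begin{cases}\ln^{-1/2}(1/\varepsilon),&d=4,\\ \varepsilon^{d-4}\ln^{2d-4}(1/\varepsilon),&d\ge5.\end{cases} \tag{9}$$

A total of $O(\varepsilon^{-(d-1)})$ settings per chip suffices. For the state (1), the left side is a constant multiple of $\eta_A\eta_B$. This proves the upper bounds in (2) and (3).

We next show that no other test improves the exponent. For $d\ge5$ and small $\varepsilon$, Appendix D constructs a local model that reproduces all generalised measurements on $\rho_\varepsilon$ exactly, provided that

$$\eta_A,\eta_B\le c\sqrt\varepsilon,\qquad \eta_A\eta_B\le c\,\varepsilon^{d-4}. \tag{10}$$

This gives the lower bound in (2), improving the bound $T_d\ge\varepsilon^{d-1}$ that follows from ref. [20]. The region (10) includes equal arms, so the symmetric threshold is $\varepsilon^{(d-4)/2}$ up to logarithms.

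The tests also quantify the cost of imitating the interconnect classically. For $d\ge5$, reproducing their lossless statistics requires at least

$$(d-4)\log_2(1/\varepsilon)-O(\log\log(1/\varepsilon))$$

bits in the worst case, even with two-way communication and shared randomness. For $d=4$ the cost also diverges as $\varepsilon\to0$ (Methods). This supplies the noise-tolerant sequence of tests sought in ref. [15].

In summary, four paths suffice to certify a chip-to-chip link at any given loss, if its noise is low enough. For $d\ge5$, each tenfold reduction in noise asymptotically adds $10(d-4)$ dB to the total loss budget. Our constants are not optimised, and we do not claim that existing hardware meets (9). Dark counts contribute to $\varepsilon$ and will limit the reach of a real link. The logarithmic gap in (2), the true rate in (3), and the possible benefit of non-maximally entangled states remain open.

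## Methods

**Local models.** A local model has a shared variable $\lambda$, independent of the settings, and measurable click probabilities $a_\lambda,b_\lambda:\Omega\to[0,1]$, with

$$P_A=\mathbb E\,a_\lambda,\qquad P_B=\mathbb E\,b_\lambda,\qquad P_{AB}=\mathbb E\,a_\lambda b_\lambda .$$

Writing $\|\cdot\|$ for the $L^2$ norm, the Cauchy–Schwarz inequality gives

$$\mathbb E\,\|a_\lambda\|\|b_\lambda\|\le\sqrt{S_AS_B}. \tag{11}$$

It therefore suffices to prove (7) and (8) for one pair $a,b$, with $\|a\|\|b\|$ in place of $\sqrt{S_AS_B}$.

**Quantum statistics and finite settings.** The state (1) gives $S_A=4\pi d\,\eta_A$, $S_B=4\pi d\,\eta_B$ and

$$P_{AB}=\eta_A\eta_B\left[\frac{(1-\varepsilon)|x\cdot y|^2}{d\,|x|^2|y|^2}+\frac{\varepsilon}{d^2}\right].$$

Since $1\le|x|^2,|y|^2\le5d^2$, condition (5) holds for $\varepsilon\le1/2$ with $\Gamma=\eta_A\eta_B/(50d^5)$ and $\kappa=50d^4$.

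Moving the settings by $O(\sqrt\varepsilon)$ changes $u=x\cdot y$ by some $e=O(\sqrt\varepsilon)$. Because

$$\tfrac12|u|^2-|e|^2\le|u+e|^2\le2|u|^2+2|e|^2,$$

condition (5) survives with $\Gamma$ halved and $\kappa$ enlarged. Each chip may thus round its setting to a grid of spacing $\sqrt\varepsilon$, which has $O(\varepsilon^{-(d-1)})$ points. A local model on the grid extends to $\Omega$ by the same rounding. Hence (7) and (8) remain valid and become finite weighted sums of counts.

**Evaluation of the inequalities.** If $|u|\le1$ and $|w_0|\le1$, then $|u-w_0-z\cdot w|\le2d$. Condition (5) therefore gives

$$\pi\Gamma(|u|^2-\kappa\varepsilon)\le F(u)\le4\pi d^2\kappa\Gamma(|u|^2+\varepsilon),\qquad|u|\le1. \tag{12}$$

For $d=4$, take $r_0=20\sqrt{\kappa\varepsilon}$. For $r_0\le r\le1$,

$$F(r)+F(-r)-6F(0)\ge\pi\Gamma(2r^2-386\kappa\varepsilon)\ge\pi\Gamma r^2 .$$

So (7) requires $\pi\Gamma\le120\,\ell^{-1/4}\sqrt{S_AS_B}$.

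For $d\ge5$, choose $L$ so that $\sqrt\varepsilon\le h<2\sqrt\varepsilon$. Put $t=\Lambda h\sqrt L$, with a constant $\Lambda\ge\max(4n,4\sqrt\kappa)$. For small $\varepsilon$ we have $t\le1$, and (12) gives

$$N(t/2)\ge\pi^2\Gamma t^4/64,\qquad N(4nh)\le C\Gamma h^4 .$$

The first term on the right of (8) is then at most $C\Gamma t^4/\Lambda^2$. Fix $\Lambda$ large enough that this is below $\pi^2\Gamma t^4/128$. Inequality (8) then requires $\Gamma\le CL^nh^{n-2}\sqrt{S_AS_B}$. Squaring the two requirements proves (9).

**Communication cost.** We use the transcript-guessing reduction [11,19]. Fix the randomness of a protocol with at most $M$ transcripts. The transcripts partition $\Omega\times\Omega$ into rectangles $X_i\times Y_i$. Choose $i$ uniformly. Each party clicks only if its setting is consistent with transcript $i$ and the protocol then outputs a click.

This local model has coincidence probability $P_{AB}/M$, and

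$$\mathbb E\,\|a\|\|b\|\le\mathbb E\,\frac1M\sum_i\sqrt{|X_i||Y_i|}\le\frac{|\Omega|}{\sqrt M}.$$

For lossless statistics $\Gamma$ is a constant. Repeating the evaluation above with this bound in place of (11) gives $M\ge c/\theta_d(\varepsilon)$.

**Two and three paths.** For maximally entangled states and projective measurements, four paths are necessary. Theorem D.1 of ref. [15] states that shared randomness and one of $M=2^{357}$ messages simulate every qutrit preparation and measurement exactly. This includes qubits.

Let $p_A,p_B$ be the lossless quantum marginals. Chip-A samples its outcome from $p_A$ and computes the message for chip-B's conditional state. It clicks only if this message equals a shared uniform guess. Chip-B always decodes the guess. Run this procedure with probability $M\eta^2$, where $\eta\le1/(3M)$.

The coincidences are then exactly those at efficiency $\eta$. Chip-A's singles are $\eta^2p_A\le\eta p_A$. Chip-B's are at most $M\eta^2\le\eta p_B$, since $p_B\ge1/3$. Rounds in which only one chip clicks supply the missing singles, with total probability at most $2\eta$. The threshold is therefore positive for $d\le3$.

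## Appendix A: Hyperplane averages

Extend $a$ and $b$ by zero outside $\Omega$. For a cube $I\subset Q$, define

$$g_I(w_0,w)=\int_I a(-w_0-z\cdot w,\,z)\,dz .$$

Let $\nabla$ act on the two real components of $w_0$. We need the classical Plancherel identity for the Radon transform, in the form

$$\int_{\mathbb C^n}\int_{\mathbb C}|\nabla^ng_I|^2\,dw_0\,dw=(2\pi)^{2n}\int_I\int_{\mathbb C}a^2\,dz_0\,dz. \tag{A1}$$

To prove it, take the Fourier transform in the first variable:

$$\hat g_I(\xi,w)=\int_I\hat a(-\xi,z)\,e^{i\,\mathrm{Re}(\bar\xi\,z\cdot w)}\,dz .$$

This is a Fourier transform in $z$, evaluated at $\xi\bar w$. The map $w\mapsto\xi\bar w$ scales volume by $|\xi|^{2n}$, so

$$|\xi|^{2n}\int|\hat g_I(\xi,w)|^2\,dw=(2\pi)^{2n}\int_I|\hat a(-\xi,z)|^2\,dz .$$

Integrating over $\xi$ gives (A1). The gain of two derivatives at $d=4$ is also the mechanism behind ref. [15].

## Appendix B: Four-path inequality

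### 1. Non-negative sequences

Let $g_j\ge0$ be a finitely supported sequence, and put $q_j=g_{j+1}-2g_j+g_{j-1}$. Call $j$ a *dip* if $q_j>4g_j$. We claim that

$$\sum_{\text{dips}}q_j^2\le\frac83\sum_i|q_{i+1}-q_i|\,(|q_i|+|q_{i+1}|). \tag{B1}$$

Take dips $j$ and $k\ge j+2$, and put $v=\max(q_j,q_k)$. Suppose that $q_i>v/2$ for all $j<i<k$. Then

$$g_i+\tfrac v4(i-j)(k-i)$$

is convex on $[j,k]$. It is below $v/4$ at both ends but at least $v/4$ at $i=j+1$, which is impossible.

So some $q_i\le v/2$, and $(q_+)^2$ has variation at least $\frac34q_j^2$ on $[j,k]$, where $q_+=\max(q,0)$. Apply this to successive dips of the same parity. For the last dip, use the fact that $q$ eventually vanishes. Adding the two parities proves (B1).

### 2. Local bound

Take $n=2$ and $g=g_Q$, so that $F(u)=\int b(w_0,w)\,g(w_0-u,w)\,dw_0\,dw$. With shifts acting on $w_0$, define

$$q_r=g(\cdot+r)-2g+g(\cdot-r),\qquad e_r=q_r(\cdot+r)-q_r .$$

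Apply (B1) along each progression $w_0+r\mathbb Z$ and integrate over the progressions and over $w$. By Cauchy–Schwarz,

$$F(r)+F(-r)-6F(0)=\int b\,(q_r-4g)\le\|b\|\left(\tfrac{16}3\|q_r\|\|e_r\|\right)^{1/2}. \tag{B2}$$

Each difference has a Fourier multiplier of modulus at most $\min(r|\xi|,2)$. Also $\int_0^\infty\min(v,2)^6v^{-5}dv=3$. Hence (A1) gives

$$\|q_r\|\le(2\pi)^2r^2\|a\|,\qquad\int_0^\infty\frac{\|e_r\|^2}{r^4}\frac{dr}r\le3(2\pi)^4\|a\|^2 .$$

Divide (B2) by $r^2$ and average over $[r_0,1]$ with the probability measure $dr/(\ell r)$. By concavity of the fourth root, the result is at most

$$\sqrt{16/3}\,(2\pi)^2\,(3/\ell)^{1/4}\|a\|\|b\|\le120\,\ell^{-1/4}\|a\|\|b\| .$$

This proves (7). ∎

## Appendix C: Multi-path inequality

Give pairs of settings the measure $a(x)b(y)\,dx\,dy$, so that $N(r)$ is the measure of $\{|x\cdot y|\le r\}$. We cover these pairs by cells of different aspect ratios. Cells on which both responses are smooth produce coincidences close to the fringe minimum. The remaining pairs are controlled by (A1). The use of anisotropic cells and of a split into smooth and oscillating parts is inspired by incidence geometry [21].

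### 1. Cells

At level $j=0,\dots,L$, partition chip-A's cube $Q$ into dyadic cubes $I$ of side $2^{j-L}$. Partition chip-B's cube into dyadic cubes $J$ of side $2^{-j}$. Call $(I,J)$ a *tile*. For $z,z'\in I$ and $w,w'\in J$,

$$|(z-z')\cdot(w-w')|\le2nh\le t/2. \tag{C1}$$

For each tile, choose $w^*\in J$ at which $\int|\nabla^ng_I(w_0,w^*)|^2dw_0$ is at most its mean over $J$. Choose $z^*\in I$ in the same way with the chips exchanged. Define

$$U=z_0+z\cdot w^*,\qquad V=z^*\cdot w^*-w_0-z^*\cdot w .$$

Then $x\cdot y-(U-V)=(z-z^*)\cdot(w-w^*)$, so on the tile

$$|x\cdot y-(U-V)|\le2nh. \tag{C2}$$

Let $\alpha(u)=g_I(-u,w^*)$, which is the density of $U$ under the measure $a\,1_{z\in I}\,dx$. Let $\beta$ be the density of $V$ under $b\,1_{w\in J}\,dy$. It is a translate of the corresponding average of $b$ at $z^*$.

A *cell* is a triple $\mathcal C=(I,J,S)$, where $S\subset\mathbb C$ is a half-open square of side $3t$ centred on a point of $t\mathbb Z^2$. A pair belongs to $\mathcal C$ if $z\in I$, $w\in J$ and $U,V\in S$. The cell has measure $m_Am_B$, where

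$$m_A=\int_S\alpha,\qquad m_B=\int_S\beta .$$

Every pair belongs to at most nine cells per level. By (C2), every pair with $|x\cdot y|\le t/2$ belongs to at least one cell at every level.

Fix a small constant $\gamma>0$, chosen below. A cell is *A-smooth* if $j>0$ and

$$t^{n+1}\|\nabla^n\alpha\|_{L^2(S)}<\gamma\,m_A .$$

Otherwise it is *A-rough*. A cell is *B-smooth* if $j<L$ and the same condition holds for $\beta$ and $m_B$. Otherwise it is *B-rough*.

### 2. Smooth cells

On an A-smooth cell, $\alpha\ge c\,m_A/t^2$ on at least nine tenths of $S$. To see this, rescale so that $t=m_A=1$. We use two standard facts about a fixed square.

* By the Poincaré inequality, some real polynomial $p$ of degree below $n$ satisfies $\|\alpha-p\|_{L^2(S)}\le C\|\nabla^n\alpha\|_{L^2(S)}\le C\gamma$.
* By the Remez inequality [22], there is $c_1=c_1(n)>0$ such that any polynomial of degree below $n$ with $\int_S|p|\ge1/2$ satisfies $|p|\ge2c_1$ outside a set of area $|S|/20$.

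For small $\gamma$ we have $\int_S|p|\ge1/2$. By Chebyshev's inequality, a small $\gamma$ also ensures $|\alpha-p|\le c_1$ outside a set of area $|S|/20$. Since $\alpha\ge0$, we get $\alpha\ge c_1$ outside these two sets. This fixes $\gamma$ in terms of $n$ alone.

Now suppose that a cell is smooth on both sides. For $|e|\le2nh\le t/2$, the points $u$ with $u,u+e\in S$ fill at least $25/36$ of $S$. The exceptional sets of $\alpha$ and $\beta$ remove at most $1/5$ of $S$. Integrating $\alpha(u)\beta(u+e)$ over $u$ and $e$ shows that the pairs in the cell with $|U-V|\le2nh$ have measure at least $c(h/t)^2m_Am_B$.

By (C2), those pairs have $|x\cdot y|\le4nh$. Each is counted at most $9(L+1)$ times, so

$$\sum_{\text{smooth on both sides}}m_Am_B\le CL\,(t/h)^2N(4nh). \tag{C3}$$

### 3. Rough cells

At a level $j>0$, the definition of roughness, the choice of $w^*$ and (A1) give

$$\sum_{\text{A-rough}}m_A^2\le\frac{9t^{2n+2}}{\gamma^2}\sum_{I,J}\frac1{|J|}\int_J\int_{\mathbb C}|\nabla^ng_I|^2\le Ct^{2n+2}2^{2nj}\|a\|^2. \tag{C4}$$

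The final bound also holds at level 0. There is only one $J$ there, and Cauchy–Schwarz gives

$$\sum m_A^2\le81\,t^2h^{2n}\|a\|^2\le81\,t^{2n+2}\|a\|^2 .$$

By symmetry, at every level $j$,

$$\sum_{\text{B-rough}}m_B^2\le Ct^{2n+2}2^{2n(L-j)}\|b\|^2. \tag{C5}$$

### 4. Local bound

Take a pair with $|x\cdot y|\le t/2$ that belongs to no cell that is smooth on both sides. Choose cells $\mathcal C_0,\dots,\mathcal C_L$ containing it, one per level. The cell $\mathcal C_0$ is A-rough by definition. Let $j$ be the last level at which $\mathcal C_j$ is A-rough, and put $j'=\min(j+1,L)$.

Then $\mathcal C_{j'}$ is B-rough. If $j=L$, this holds by definition. Otherwise $\mathcal C_{j+1}$ is A-smooth, and so cannot be B-smooth. The pair therefore lies in an A-rough cell $\mathcal C$ at level $j$ and a B-rough cell $\mathcal C'$ at level $j'$. The intersection of these cells has measure at most $m_A(\mathcal C)\,m_B(\mathcal C')$.

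A cell at either of these levels meets at most $C$ cells at the other. Indeed, meeting requires $I\subset I'$ and $J'\subset J$, which leaves at most $4^n$ choices of tile. For two given tiles, $U-U'=z\cdot(w^*-w^{*\prime})$ stays within $t/2$ of a fixed number, by (C1). Each square therefore leaves boundedly many choices for the other.

Cauchy–Schwarz, (C4) and (C5) now bound the contribution of each $j$ by

$$Ct^{2n+2}\,2^{nj}\,2^{n(L-j')}\|a\|\|b\|\le Ct^{2n+2}h^{-n}\|a\|\|b\| .$$

Summing over $j$ and adding (C3) proves (8). ∎

## Appendix D: Local model

Let $d\ge5$. Let $X=\mathbb{CP}^{d-1}$ carry its uniform probability measure, and put $\tau=|\langle\psi|\phi\rangle|$. We construct random probability densities $f_\lambda,g_\lambda$ on $X$ such that, for all $\psi,\phi$,

$$\mathbb E\,f_\lambda(\psi)g_\lambda(\phi)=(1-\varepsilon)d\tau^2+\varepsilon,\qquad f_\lambda\le\frac1{\eta_A},\quad g_\lambda\le\frac1{\eta_B}. \tag{D1}$$

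This suffices. Refine chip-A's measurement into rank-one effects $v_i|\psi_i\rangle\langle\psi_i|$, with $\sum_iv_i=d$. Chip-A outputs $i$ with probability $\eta_Av_if_\lambda(\psi_i)/d$, and otherwise does not click. Chip-B does the same with $\eta_B$, $g_\lambda$ and the complex conjugates of its vectors. Equation (D1) gives the quantum coincidences. Integrating it gives $\mathbb Ef_\lambda=\mathbb Eg_\lambda=1$, so the singles and no-click probabilities are also correct.

The main component uses thin shells, which are analogous to the solid caps of the qutrit model in ref. [15]. The final step trades blurring for white noise, as in ref. [20].

### 1. Shell distributions

Fix a small $t>0$ and radii $0<\rho_A,\rho_B\le1/2$ with $\rho_A\rho_B\le t$. All constants below are independent of these three numbers.

The chips share a scale $\sigma$, a gap $s\in[0,1]$ and a Haar-random unitary $W$. The scale has a fixed smooth probability density supported in $[1/(8d),1/(4d)]$. The gap is weighted by a finite positive measure $\omega$, chosen below. Define angles by

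$$\vartheta_A+\vartheta_B=\arccos(\sigma s),\qquad\vartheta_A-\vartheta_B=\arccos(\sigma(2+s)).$$

Then $\cos\vartheta_A\cos\vartheta_B=\sigma(1+s)$ and $\sin\vartheta_A\sin\vartheta_B=\sigma$. In particular, all four sines and cosines are at least $1/(8d)$.

Write $\mathbb C^d=\mathbb C\oplus\mathbb C^4\oplus\mathbb C^{d-5}$. Chip-A's shell distribution is the law of

$$\psi=W\left(\sqrt{1-|p|^2}\cos\vartheta_A,\ \sqrt{1-|p|^2}\sin\vartheta_A\,e_A,\ p\right),$$

where $e_A$ is a uniform unit vector in $\mathbb C^4$ and $p$ is uniform in the ball of radius $\rho_A$. Chip-B's vector $\phi$ is defined in the same way from $\vartheta_B$, $\rho_B$ and independent variables $e_B,q$. For $d=5$, set $p=q=0$. The overlap is

$$\langle\psi|\phi\rangle=\chi\sigma(1+s+\zeta)+\langle p|q\rangle, \tag{D2}$$

where $\chi=\sqrt{(1-|p|^2)(1-|q|^2)}\in[3/4,1]$. The variable $\zeta=\langle e_A|e_B\rangle$ has planar density $\frac3\pi(1-|\zeta|^2)^2$ on the unit disc.

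After averaging over its phase, $1+s+\zeta$ has the following planar density at radius $\tau$:

$$D_s(\tau)=\frac3{2\pi^2}\int_{-\pi}^{\pi}\big(2\tau(1+s)\cos\theta-\tau^2-2s-s^2\big)_+^2\,d\theta .$$

This is at most $3/\pi$, and it vanishes when $s\ge\tau$. At zero gap,

$$D_0(\tau)=\tau^2G(\tau),\qquad G(\tau)=\frac3{2\pi^2}\int_{-\pi}^{\pi}(2\cos\theta-\tau)_+^2\,d\theta. \tag{D3}$$

The function $G$ is convex, is analytic near zero, and vanishes for $\tau\ge2$. It has $G(0)>0$ and $G'(0)<0$.

For integers $k\ge0$ and small $\tau$,

$$\int_0^1s^kD_s(\tau)\,ds=\tau^{k+3}G_k(\tau), \tag{D4}$$

with $G_k$ analytic near zero and $G_k(0)>0$. To verify this, put $s=\tau v$. The bracket in $D_s$ becomes

$$\tau\,[\,2(1+\tau v)\cos\theta-\tau-2v-\tau v^2\,].$$

For $v\ge0$, it is positive exactly when $|\theta|<\arccos(\tau/2)$ and $v<v^*(\tau,\theta)$. By the implicit function theorem, $v^*$ is analytic, with $v^*(0,\theta)=\cos\theta$. The integrand and both limits are analytic, which gives (D4).

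### 2. Gap distribution

For independent uniform vectors, the overlap has planar density $p_0(\tau)=\frac{d-1}\pi(1-\tau^2)^{d-2}$. The ideal target is the even polynomial

$$P(\tau)=d\tau^2p_0(\tau)=\sum_kP_k\tau^k .$$

Put $m=4d$ and $D=\int D_s\,\omega(ds)$. For $u\in\mathbb C$, define

$$H(u)=\mathbb E_\sigma\,\sigma^{-2}D(|u|/\sigma),\qquad R(u)=P(|u|)-\mathbb E_\chi\,\chi^{-2}H(u/\chi).$$

We choose $\omega$ so that $H$ has bounded derivatives up to order $2d+2$, and

$$R(u)\ge c|u|^m,\qquad|\nabla^iR(u)|\le C|u|^{m-i}\qquad(|u|\le\tfrac12,\ i\le2d). \tag{D5}$$

Take $\omega=\omega_0\delta_0+\varpi(s)1_{[0,s_0]}\,ds$, where $\varpi$ is a polynomial of degree at most $m-3$. The moments $M_k=\mathbb E(\chi\sigma)^{-k-2}$, for $k\le m$, lie between fixed positive constants. Require that

$$D(\tau)=\sum_{k<m}\frac{P_k}{M_k}\tau^k-\tau^m+O(\tau^{m+1}). \tag{D6}$$

By (D3) and (D4), this is a triangular linear system with positive diagonal. Its solution is bounded and does not depend on $s_0$. Its first two equations are

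$$\omega_0G(0)=P_2/M_2,\qquad\omega_0G'(0)+\varpi(0)G_0(0)=0 .$$

Thus $\omega_0\ge c$ and $\varpi(0)\ge c$, so $\varpi>0$ on a fixed interval $[0,s_1]$. Hence $\omega$ is positive whenever $s_0\le s_1$.

First take $s_0=s_1$. By (D6), $R=M_m\tau^m+O(\tau^{m+1})$, so $R\ge c\tau^m$ on a fixed interval $[0,\tau_1]$. Reducing $s_0$ only increases $R$.

On $[\tau_1,1/2]$, use the convexity bound $G(v)\le G(0)(1-v/2)_+$ and $\chi\sigma\le1/(4d)$. The atom of $\omega$ then contributes at most $P_2\tau^2(1-2d\tau)_+$ to the subtracted term in $R$. This lies below $P(\tau)=P_2\tau^2(1-\tau^2)^{d-2}$ by a fixed positive amount on that interval. The rest of $\omega$ contributes at most $Cs_0$. A small fixed $s_0$ therefore gives the lower bound in (D5).

Near zero, $D$ is an even polynomial plus $\tau^m$ times an analytic function, and $m>2d+2$. This gives the derivative bounds on $H$ and $R$ there. Away from zero, the substitution $v=|u|/\sigma$ moves all derivatives onto smooth factors, because $\sigma$ has a smooth density. This completes the choice of $\omega$.

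By (D2), the phase-averaged overlap density of the shell mixture is

$$\tilde P(u)=\mathbb E_{p,q}\,\chi^{-2}H\big((u-\langle p|q\rangle)/\chi\big).$$

Here we used that $\langle p|q\rangle$ has a rotation-invariant law given $|p|$ and $|q|$. For the same reason, the first-order term in $\langle p|q\rangle$ averages to zero. Since $|\langle p|q\rangle|\le t$, Taylor's theorem gives

$$\tilde P=P-R+O(t^2), \tag{D7}$$

where the error bound also holds for its first $2d$ derivatives. For $t\le1/10$, $\tilde P$ vanishes when $|u|\ge1/4$.

### 3. Remainder

The shell mixture is unitarily invariant, so it is determined by the law of $\tau$. It therefore has density $\tilde P/p_0$ on $X\times X$. Define

$$k(\psi,\phi)=d\tau^2+C_1t^2-\tilde P(\tau)/p_0(\tau).$$

Let $\Delta$ be the Laplacian of $X$, acting on $\psi$. For a large enough constant $C_1$, equations (D5) and (D7) give

$$k\ge c(\tau^m+t^2),\qquad|\Delta^jk|\le C(\tau^{m-2j}+t^2)\quad(0\le j\le d).$$

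For $\tau\ge1/4$ these bounds are immediate, since $\tilde P=0$ there.

Put $r=c_2t^{2/m}$. The weighted arithmetic–geometric mean inequality gives $t^{4j/m}\tau^{m-2j}\le t^2+\tau^m$. Hence $r^{2j}|\Delta^jk|\le Cc_2^{2j}k$. For a small fixed $c_2$, the function $\tilde k=(1-r^2\Delta)^dk$ thus lies between $k/2$ and $3k/2$. Inverting,

$$k(\psi,\phi)=\int_XK_r(\psi,e)\,\tilde k(e,\phi)\,de, \tag{D8}$$

where $K_r$ is the kernel of

$$(1-r^2\Delta)^{-d}=\frac1{(d-1)!}\int_0^\infty v^{d-1}e^{-v}\,e^{vr^2\Delta}\,dv .$$

The heat kernel of $X$ at time $v$ is a symmetric probability density bounded by $C(1+v^{-(d-1)})$ [23]. So $K_r(\cdot,e)$ is a probability density bounded by $Cr^{-2(d-1)}\le C/t$.

The function $\tilde k(e,\cdot)$ is positive and bounded. Its integral is independent of $e$ and is at least $c$. After normalising it, (D8) expresses $k$ as a positive mixture of products of probability densities, each bounded by $C/t$.

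### 4. Noise and efficiencies

Combine the shell mixture with (D8) and divide by the total weight $1+C_1t^2$. We obtain random probability measures $\mu_\lambda,\nu_\lambda$ such that $\mathbb E\,\mu_\lambda\otimes\nu_\lambda$ has density

$$\frac{d\tau^2+C_1t^2}{1+C_1t^2}.$$

The cap $B_\psi=\{\psi':|\langle\psi|\psi'\rangle|^2\ge1-t^2\}$ has measure $t^{2d-2}$. Define the probability densities

$$f_\lambda(\psi)=\frac{\mu_\lambda(B_\psi)}{t^{2d-2}},\qquad g_\lambda(\phi)=\frac{\nu_\lambda(B_\phi)}{t^{2d-2}}.$$

The mean of $|\psi'\rangle\langle\psi'|$ over $B_\psi$ is $(1-t^2)|\psi\rangle\langle\psi|+t^2\mathbb 1/d$. The equality in (D1) therefore holds exactly, with

$$1-\varepsilon=\frac{(1-t^2)^2}{1+C_1t^2}.$$

Every small $\varepsilon$ is obtained in this way, with $c\sqrt\varepsilon\le t\le C\sqrt\varepsilon$.

It remains to bound the densities. For a shell, the map $(e_A,p)\mapsto\psi\in X$ is uniformly bi-Lipschitz, as one sees by undoing $W$ and dividing by the first coordinate. The vector $e_A$ has seven real degrees of freedom and $p$ has $2d-10$. Hence

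$$\mu_\lambda(B_\psi)\le Ct^7(t/\rho_A)^{2d-10}.$$

Averaging over caps preserves the bound $C/t$ on the remainder components. For every $\lambda$, therefore,

$$f_\lambda\le\frac{C_2}{t\,\rho_A^{2d-10}},\qquad g_\lambda\le\frac{C_2}{t\,\rho_B^{2d-10}} .$$

For $d=5$, condition (10) now gives the bounds in (D1). For $d>5$, choose $\rho_A^{2d-10}=C_2\eta_A/t$ and $\rho_B^{2d-10}=C_2\eta_B/t$. If the constant in (10) is small enough, then $\rho_A,\rho_B\le1/2$ and $\rho_A\rho_B\le t$, as required. This proves (D1) throughout the region (10), and completes the proof of (2). ∎
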